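# A Predictive Law for the Halting Times of Fluctuating "Pulled" Fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the lattice reaction-diffusion system X ↔ 2X with $N$ particles per site, the foremost occupied site advances by a sequence of random halts. The existing theory of their distribution is a mean-field matching with an effective parameter, and is not predictive. We prove a law with no adjustable parameter. The long-run probability that a halt lasts longer than $s$ is
$$P_\infty(s)+\Big(\frac1{v_N}-\frac1{v^*}\Big)Q(s)+O\big((\ln N)^{-4+\varepsilon}\big),$$
uniformly in $s$. Here $v_N$ is the front speed and $v^*$ the linear spreading speed. The functions $P_\infty$ and $Q$ do not depend on $N$: they are given by the first and third moments of the leading edge of a solution of the deterministic Fisher equation. The correction is of order $\ln^{-2}N$, and to relative order $(\ln N)^{-2+\varepsilon}$ it depends on $N$ only through the speed. The same law holds for the joint distribution of successive halts.

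## 1. The Deterministic Background: Pulled Fronts on a Lattice

Fronts that invade an unstable state occur in chemical kinetics, population genetics and pattern formation. Such a front is called pulled when its speed is set by the growth and spreading of small perturbations ahead of it [1]. The standard example is the Fisher equation, which on a lattice reads
$$\partial_t\phi_x=D\nabla^2\phi_x+\phi_x-\phi_x^2,\qquad \nabla^2\phi_x=\phi_{x+1}+\phi_{x-1}-2\phi_x .\tag{1}$$
A small perturbation $e^{-\gamma x}$ grows at the rate $\omega(\gamma)=2D(\cosh\gamma-1)+1$. Its speed $\omega(\gamma)/\gamma$ has a minimum $v^*$ at $\gamma=\lambda^*$. We drop the stars from now on, so that
$$\lambda v=\omega(\lambda),\qquad v=2D\sinh\lambda,\qquad \sigma^2:=\omega''(\lambda)=2D\cosh\lambda .$$

The speed $v$ is approached slowly [2,3]. For Eq. (1) with a step initial condition, Besse, Faye, Roquejoffre and Zhang [4] proved that the level $\phi=1/2$ lies at
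$$vt-\frac{3}{2\lambda}\ln t+O(1).\tag{2}$$
The reason is that in the comoving coordinate $y=x-vt$, the product $e^{\lambda y}\phi$ behaves like a solution of the heat equation with an absorbing wall near $y=0$. In the continuum this picture has led to refined expansions [3,5,6]. In these, the initial condition enters first through a constant shift and next at order $1/t$. We shall find that these two pieces of information also determine the tip of a front made of particles.

## 2. Fluctuating "Pulled" Fronts: The Halts Follow the Speed

We consider the particle version of Eq. (1) studied in Refs. [7–9]. Site $x$ holds $\eta_x$ particles. Each particle hops to either neighbour at rate $D$, splits in two at rate 1, and is removed at rate $(\eta_x-1)/N$. The system starts from one particle at the origin. We call the case $N=\infty$ the *free process*.

Let $T_n$ be the first time at which site $n$ is occupied. The $n$-th halt lasts $\Delta_n=T_{n+1}-T_n$, and the front speed is $v_N=\lim n/T_n$. Our subject is the long-run distribution of the halts, that is, the large $j$ behaviour of
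$$P_{N,j}(s)=\frac1j\sum_{n<j}\mathrm{Prob}(\Delta_n>s).$$

Much is known about the speed. Put $L=\ln N$. Brunet and Derrida [10] predicted
$$v_N\simeq v-\chi/L^2,\qquad \chi=\pi^2\lambda D\cosh\lambda .$$
Brunet, Derrida, Mueller and Munier [11] predicted a further term of order $L^{-3}\ln L$. The leading correction has been proved for branching-selection systems [12] and for the noisy Fisher equation [13].

Less is known about the halts. Panja and van Saarloos [8,9] matched a mean-field description of the tip to a uniformly translating profile. Their curves fit simulations well but involve an effective parameter, and Ref. [9] leaves a predictive theory as an unsolved problem. For free branching processes, Brunet and Derrida [14] expressed the statistics of the tip through the delays of Fisher fronts. Our leading term $P_\infty$ is a formula of that kind. The new content is the dependence on $N$.

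To state the result, solve Eq. (1) twice on $x\ge1$ with zero initial data. The first solution $U$ has boundary value $U_0(t)=1$. The second solution $u$ depends on $s\ge0$ through
$$u_0(t)=U_1(t)\quad(t<s),\qquad u_0(t)=1\quad(t\ge s).$$
Put $h=\partial_tu$ and $w=-\partial_su$. With $y=x-vt$, define
$$M_k[f](t)=\sum_{x>vt}y^ke^{\lambda y}f_x(t),\qquad A(s)=\lim_{t\to\infty}M_1[u],$$
$$P_\infty(s)=-\frac{A'(s)}{\lambda vA(s)},\qquad Q(s)=\frac{v}{3\sigma^2A(s)}\lim_{t\to\infty}M_3\big[P_\infty(s)\,h-w\big].\tag{3}$$

**Theorem.** *Fix $D>0$. The limits above exist, $A$ is bounded away from zero, and $P_\infty$ and $Q$ decay exponentially. For every $\varepsilon>0$ there is a $C$ such that, for all large $N$,*
$$\limsup_{j\to\infty}\ \sup_{s\ge0}\Big|P_{N,j}(s)-P_\infty(s)-\Big(\frac1{v_N}-\frac1v\Big)Q(s)\Big|\le CL^{-4+\varepsilon}.\tag{4}$$

**Corollary.** *In the same sense,*
$$P_{N,j}(s)=P_\infty(s)+\frac{\pi^2\lambda D\cosh\lambda}{v^2\ln^2N}\,Q(s)+O\big(L^{-3}\ln^4L\big).\tag{5}$$
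*Moreover $\int_0^\infty P_\infty\,ds=1/v$ and $\int_0^\infty Q\,ds=1$. In particular, the correction does not vanish identically.*

The idea is as follows. Over a time $t=L^{2-\varepsilon}$ the tip does not feel the saturation, so its statistics are governed by Eq. (1). Up to a relative error $t^{-2+\varepsilon}$, Eq. (1) retains only two numbers from a perturbation. Any three observables of the tip therefore obey a linear relation, which does not depend on the configuration of particles. We apply this to the total probability, the mean halt and $\mathrm{Prob}(\Delta_n>s)$.

Below, the constants $c,C$ may depend on $D$ and $\varepsilon$, but never on $s$ or $N$. We use the local limit theorem with Cramér's correction [15]. We also use the KMT coupling [16]: a centred $n$-step walk with exponential moments, or $n$ times the centred empirical distribution function of $n$ uniform variables, can be kept within $C\ln n+r$ of the corresponding Brownian motion or bridge, outside probability $Ce^{-cr}$.

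### 2.1 The leading edge as a killed random walk

In Secs. 2.1–2.3, a quantity is *negligible* if it is $O(\exp(-t^\theta))$ for some $\theta>0$.

Let $\Theta_n=\min(T_n+s,T_{n+1})$. For the free process, McKean's first-event decomposition [17] gives $U_x(t)=\mathrm{Prob}(T_x\le t)$ and $u_x(t)=\mathrm{Prob}(\Theta_x\le t)$. Hence
$$h_x(t)\,dt=\mathrm{Prob}(\Theta_x\in dt),\qquad w_x(t)\,dt=\mathrm{Prob}(\Theta_x\in dt,\ \Delta_x>s).\tag{6}$$
The sum $\sum_ie^{\lambda(X_i-vt)}$ over the free particles is a martingale. Together with Eq. (2), this gives
$$U_{x+1}\le u_x\le U_x\le e^{-\lambda y},\qquad u_x\ge\tfrac12\ \text{ for }y\le-C\ln t .\tag{7}$$
Set $u=0$ for $t<0$, and define
$$d_x(t)=u_{x+1}(t+1/v)-u_x(t).$$

Call $f$ *admissible* if it vanishes at time $-1/v$ and solves
$$\partial_tf=D\nabla^2f+(1-V)f\quad(x\ge1),\qquad u\le V\le2e^{-\lambda y},\tag{8}$$
with boundary data $f_0(t)\,dt$, possibly a measure, satisfying $\int e^{-\lambda vt/2}|f_0|\,dt\le C$. The following functions are admissible:

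- $u$, with $V=u$;
- $h$ and $e^{\lambda vs/2}w$, with $V=2u$ (the boundary data of $w$ is $(1-U_1(s))\delta_s$);
- $d$, with $V=2u+d$.

Write $\hat f=e^{\lambda y}f$. By Eq. (8), $\hat f$ is the signed density of a walk that hops to the right at rate $De^{\lambda}$ and to the left at rate $De^{-\lambda}$. The walk is killed at rate $V$ and on reaching $x=0$. It is fed into $x=1$ at the rate $De^{\lambda-\lambda vt}f_0(t)$. In the coordinate $y$ it is centred, with variance $\sigma^2$ per unit time.

We use the norm
$$\|f\|_t=\sum_{x\ge1}|\hat f_x(t)|\cosh(y/\sqrt t).$$
Dropping the killing and applying Chernoff's bound gives four *a priori bounds* for $t\ge1$:

- $\|f\|_t\le C$.
- For every $\theta>0$, the region $|y|\ge t^{1/2+\theta}$ contributes negligibly to this norm.
- The boundary input after time $t$ has a negligible effect during $[t,t^2]$.
- Evolution within $[t,Kt]$ multiplies the norm by at most a constant $C_K$.

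Let $q(\tau,x;t,x')$ be the transition probability of the killed walk, and put $y=x-v\tau$, $y'=x'-vt$. Let $g_r$ be the centred Gaussian density of variance $\sigma^2r$. Define the absorbing kernel $g^\circ_r(y,y')=g_r(y'-y)-g_r(y'+y)$ for $y,y'>0$, and $g_r^\circ=0$ otherwise.

**Lemma 1.** *If $t^{0.9}\le\tau\le t/2$ and $|y|,|y'|\le t^{0.55}$, then*
$$q(\tau,x;t,x')=g^\circ_{t-\tau}(y,y')+O(t^{-1/3})\,g_{t-\tau}(y'-y).$$

*Proof.* By the local limit theorem, the transition probability without killing is $g_{t-\tau}(y'-y)[1+O(t^{-0.35})]$. In particular, it is at least $\exp(-Ct^{0.1})$. It remains to find the survival probability given the endpoints.

The total number $\nu$ of hops is Poisson with mean $\sigma^2(t-\tau)$. It is within $t^{0.6}$ of this mean outside probability $\exp(-ct^{0.2})$, which stays negligible after conditioning on the endpoints. Given the numbers of right and left hops, their times are two independent uniform samples. By KMT, outside a negligible event the path is within $t^{0.1}$ of a Brownian bridge from $y$ to $y'$ with variance parameter $\nu$.

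If this bridge stays above $2t^{0.1}$, then killing has negligible probability, because $V\le2e^{-\lambda y}$. If it goes below $-4t^{0.1}$, then outside a negligible event the walk spends a time $ct^{0.1}$ below $-t^{0.1}$. Survival then has negligible probability, by Eq. (7).

The bridge stays above a level $a$ with probability $1-\exp[-2(y-a)_+(y'-a)_+/\nu]$. Replacing $a=O(t^{0.1})$ by $0$, and $\nu$ by $\sigma^2(t-\tau)$, changes this by $O(t^{-0.35})$. The resulting expression is $g^\circ_{t-\tau}(y,y')/g_{t-\tau}(y'-y)$. ∎

### 2.2 Two moments control the leading edge

**Lemma 2.** *Fix $b_0\in(2,5/2)$. Let $f$ be admissible. More generally, let $f$ be a bounded linear combination of admissible functions that solves Eq. (8) with an added source $\varphi$, where $\int_t^{2t}\|\varphi\|_{t'}dt'\le Ct^{-b_0}$. Then the following hold uniformly in $s$.*

1. *$\Lambda_1[f]=\lim M_1[f]$ exists and is bounded. Also $\|f\|_t\le C|\Lambda_1|t^{-1/2}+Ct^{-5/6}$ and $M_3[f]=3\sigma^2\Lambda_1t+o(t)$.*
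2. *If $\Lambda_1=0$, then $\|f\|_t\le Ct^{-3/2}$, and $\Lambda_3[f]=\lim M_3[f]$ exists and is bounded.*
3. *If $\Lambda_1=\Lambda_3=0$, then $\|f\|_t\le Ct^{-b_0}$.*

*Proof.* Put $\mu=M_3-3\sigma^2tM_1$. The odd heat polynomials $y$ and $y^3-3\sigma^2ty$ show that the kernel $g^\circ$ conserves $M_1$ and $\mu$. Replacing sums by integrals costs less than the error in Lemma 1. So for $K\ge4$ and $2t\le t'\le Kt$, Lemma 1 and the a priori bounds give
$$\frac{|M_1(t')-M_1(t)|}{t^{1/2}}+\frac{|\mu(t')-\mu(t)|}{t^{3/2}}\le C_K\big(t^{-1/3}\|f\|_t+t^{-b_0}\big).\tag{9}$$

Next, expand $g^\circ_{(K-1)t}(y,y')$ in $y$. Only odd powers occur. The terms in $y$ and $y^3$ produce $M_1$ and $M_3$. The remainder has norm at time $Kt$ at most
$$CK^{-5/2}(y/\sqrt t)^5e^{y/\sqrt{Kt}}\le CK^{-5/2}\cosh(y/\sqrt t),$$
with $C$ independent of $K$. Hence
$$\|f\|_{Kt}\le C_K\Big(\frac{|M_1(t)|}{t^{1/2}}+\frac{|\mu(t)|}{t^{3/2}}+t^{-b_0}\Big)+\big(CK^{-5/2}+C_Kt^{-1/3}\big)\|f\|_t .\tag{10}$$

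Suppose that $\|f\|_t\le Ct^{-b}$. Take $b'\le\min(b+\frac13,b_0)$, different from $\frac12$ and $\frac32$. Summing Eq. (9) along geometric sequences gives
$$M_1=c_1+O(t^{1/2-b'}),\qquad \mu=c_3+O(t^{3/2-b'}).$$
Here $c_1=\lim M_1$ if $b'>\frac12$, and $c_1=0$ otherwise. Likewise $c_3=\lim\mu$ if $b'>\frac32$, and $c_3=0$ otherwise.

Choose $K$ so that the last coefficient in Eq. (10) is below $\frac12K^{-b'}$ for large $t$. Iterating Eq. (10) gives
$$\|f\|_t\le C\big(|c_1|t^{-1/2}+|c_3|t^{-3/2}+t^{-b'}\big).$$
Start from $b=0$. The successive choices $b'=\frac13,\frac23,\frac56$ prove part 1. If $\Lambda_1=0$, continue with $b'=\frac76,\frac43,\frac53$. Then $M_1=O(t^{-7/6})$, so $M_3\to c_3$, which proves part 2. If also $c_3=0$, continue up to $b'=b_0$. ∎

We now evaluate these limits for $u$, $h$, $w$ and $d$.

*The function $u$.* We show that $A=\Lambda_1[u]\ge c$. Let $a(t)$ be the mass of $\hat u$ in $\sqrt t\le y\le2\sqrt t$. Lemma 1 gives $a(Kt)\ge(cK^{-1/2}-Ct^{-1/3})a(t)$. For a large fixed $K$ and large $t$, this is at least $K^{-0.6}a(t)$. Since $u_x\ge U_{x+1}>0$, we get $a(t)\ge ct^{-0.6}$ along a geometric sequence, uniformly in $s$. Comparing with part 1 at one large time gives $A\ge c$.

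*The functions $h$ and $w$.* Differentiation gives
$$M_1[h]=\lambda vM_1[u]+\frac{d}{dt}M_1[u]+vM_0[u].$$
Averaging over time yields $\Lambda_1[h]=\lambda vA$. Since $M_1[w]=-\partial_sM_1[u]$ converges uniformly, $\Lambda_1[w]=-A'$. Therefore $\Lambda_1[w-P_\infty h]=0$, and the limit defining $Q$ exists by part 2. Applying the lemma to $e^{\lambda vs/2}w$, and then to $e^{\lambda vs/2}(w-P_\infty h)$, shows that $|P_\infty|+|Q|\le Ce^{-\lambda vs/2}$.

*The function $d$.* The shift in its definition preserves $y$. Hence $M_k[d](t)=M_k[u](t+1/v)-M_k[u](t)$. For $k=1$ this gives $\Lambda_1[d]=0$. For $k=3$, telescoping and part 1 give $\Lambda_3[d]=3\sigma^2A/v$.

The definitions (3) thus say exactly that
$$\psi:=w-P_\infty h+Qd\qquad\text{has}\qquad\Lambda_1[\psi]=\Lambda_3[\psi]=0 .\tag{11}$$

### 2.3 From moments to pointwise bounds

**Lemma 3.** *For every $\varepsilon>0$ there is a $\theta>0$ such that, for all $x\ge1$ and large $t$,*
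$$|d_x(t)|\le Ct^{-1+\varepsilon}u_x(t)+Ce^{-\lambda y-t^\theta},\qquad |\psi_x(t)|\le Ct^{-2+\varepsilon}u_x(t)+Ce^{-\lambda y-t^\theta}.$$

*Proof.* It suffices to obtain these bounds with a fixed multiple of $\varepsilon$ in the exponents, for $\varepsilon<1/40$. Put $\tau=t^{1-3\varepsilon}$, and let $q$ be the kernel for $V=u$. For $f=d$ or $f=\psi$, set
$$F(t',x')=\sum_xq(\tau,x;t',x')\,|\hat f_x(\tau)|.$$
We claim that
$$F(t,x')\le Ct^{1/2+\varepsilon}\|f\|_\tau\,\hat u_{x'}(t)+\text{negligible}.\tag{12}$$
We treat three regions. For $y'>t^{1/2+\varepsilon}$, $F$ itself is negligible.

Next let $t^{1/2-\varepsilon}\le y'\le t^{1/2+\varepsilon}$, at any time $t'\in[t/2,t]$. For $|y|\le t^{0.54}$, the local limit theorem gives
$$q\le Cg_{t'}(y')\,e^{|y|y'/\sigma^2t'}\le Cg_{t'}(y')\cosh(y/\sqrt\tau).$$
So $F\le Cg_{t'}(y')\|f\|_\tau+\text{negligible}$.

To bound $\hat u$ from below in this region, keep only the starting points $0<y\le\sqrt\tau\ln\tau$. They carry a first moment of at least $A/2$. For them, $g_{t'-\tau}(y'-y)$ is comparable to $g_{t'}(y')$, and $g^\circ_{t'-\tau}(y,y')\ge c(yy'/t)g_{t'}(y')$. Lemma 1 then gives
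$$\hat u_{x'}(t')\ge g_{t'}(y')\big[cAy'/t-Ct^{-1/3}\|u\|_\tau\big]\ge ct^{-1/2-\varepsilon}g_{t'}(y').$$
This proves the claimed inequality in the middle region throughout $[t/2,t]$.

Finally, consider $y'<t^{1/2-\varepsilon}$. Both $\hat u$ and the constants are supersolutions of the equation for $F$. By the comparison principle, the inequality extends to this region, up to the mass of the walks that survive in it during all of $[t/2,t]$. In each time interval of length $t^{1-2\varepsilon}$, a walk leaves the region or is killed with probability at least $c$. That mass is therefore at most $C\exp(-ct^{2\varepsilon})$, and Eq. (12) follows.

The potential of $d$ is at least $u$, and $\|d\|_\tau\le C\tau^{-3/2}$. So Eq. (12) gives the first assertion, with $t^{-1+6\varepsilon}$.

The function $\psi$ satisfies
$$\partial_t\psi=D\nabla^2\psi+(1-2u)\psi-Qd^2 .$$
By the first assertion, $d^2\le Ct^{-2+12\varepsilon}u^2+e^{-\lambda y}\cdot\text{negligible}$. By the a priori bounds, the last part is also negligible in norm. Since $u\hat u$ is the rate at which the mass $\hat u$ is killed, $\int_t^{2t}\|u^2\|_{t'}dt'\le Ct^{-1/2}$. Lemma 2 thus applies with $b_0=\frac52-12\varepsilon$, and Eq. (11) gives $\|\psi\|_\tau\le C\tau^{-b_0}$.

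Now apply Duhamel's formula on $[\tau,t]$. The initial term is bounded by Eq. (12). For the source term, note that
$$\partial_tu=D\nabla^2u+(1-2u)u+u^2 .$$
So the source $u^2$ contributes at most $u(t)$, and the source $Qd^2$ contributes at most $C\tau^{-2+12\varepsilon}u(t)+e^{-\lambda y}\cdot\text{negligible}$. This gives the second assertion. ∎

### 2.4 Estimates for the particle system

Put $\rho=\ln^2L$. "With high probability" (w.h.p.) means outside probability $Ce^{-c\rho}$, which is smaller than every power of $L$. We need five elementary facts. For (a) and (b), compare Ref. [18].

**(a) Comparison.** For each site $x$ and each $i\ge1$, take Poisson clocks for hops, splitting and removal, the last at rate $2(i-1)/N$. Let them act when $\eta_x\ge i$. This construction preserves the ordering of configurations, so discarding particles can only slow the front. The subadditive ergodic theorem [19] gives $T_n/n\to1/v_N=\inf_n\mathbb ET_n/n$, almost surely and in mean. The system can also be realized inside the free process, by marking removed particles and their descendants as dead.

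**(b) Saturation.** By Jensen's inequality, $\mathbb E\eta_x$ is at most the solution of $\dot z=(1+1/N)z-z^2/N$ with $z(0)=\infty$. So $\mathbb E\eta_x(t)\le4N$ for $t\ge1$, from any finite configuration.

**(c) Exponential bound.** Let $\zeta=\lambda^{-1}\ln\sum_x\eta_xe^{\lambda x}$. No particle lies beyond $\zeta$. Since $e^{\lambda(\zeta-vt)}$ is a supermartingale, $\zeta-vt$ ever rises by $r$ with probability at most $e^{-\lambda r}$.

**(d) Halts are short.** For $1\le N\le\infty$, $\mathrm{Prob}(\Delta_n>s\mid\text{past up to }T_n)\le Ce^{-cs}$. To see this, keep only one particle, or a pair on one site, and retain the right-hand particle whenever a pair separates. The position is then driven by a two-state Markov chain, with unit steps and a uniformly positive drift.

**(e) Growth.** Outside probability $Ce^{-r}$, one free particle has at least $e^r$ descendants at time $2r$, all within distance $Cr$. For $r=O(\rho)$, w.h.p. no removal occurs during this time. Applying Eq. (7) to each descendant shows that, in the free process, $\mathrm{Prob}(T_m>m/v+Cr)\le Ce^{-r}$ for $r\ge\ln m$.

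We also use the many-to-one formula [20]. The expected sum of a path functional over free lineages equals its expectation for the unkilled walk of Sec. 2.1, weighted by $e^{-\lambda(\xi_t-\xi_0)}$, where $\xi=X-vt$. The formula also holds at hitting times. Given the path, relatives branch off at rate 2 as independent free processes.

The next estimate uses a sine martingale in a strip, a standard device (see Ref. [21]). Let $\ell$ be of order $L$. By the implicit function theorem at the minimum of $\omega(\gamma)/\gamma$, there is a $\gamma=\lambda_\ell+i\pi/\ell$, with $\lambda_\ell=\lambda+O(\ell^{-2})$, for which this ratio is real. Its value is
$$c_\ell=v-\frac{\pi^2\sigma^2}{2\lambda\ell^2}+O(\ell^{-4}).$$
In a coordinate $Y=X-c_\ell t+\text{const}$, the sum of $e^{\lambda_\ell Y}\sin(\pi Y/\ell)$ over the free particles is a martingale.

Stop the particles when they leave $I=(2,\ell-2)$. They then lie in $[1,\ell-1]$, where the sine is at least $1/\ell$. So, starting from one particle at $Y_0\in I$,
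$$\mathbb E\sum_ie^{\lambda Y_i(t)}\le C\ell\,e^{\lambda Y_0}\quad\text{for all }t,\tag{13}$$
where the sum includes the stopped particles.

**Lemma 4.** *Start with $n_0$ particles at the origin, where $1\le n_0\le Ne^{\rho}$. Let $2L^2\le\tau\le L^3/\rho$. W.h.p. there is a particle at time $\tau$ beyond $(v-\chi/L^2)\tau+\lambda^{-1}\ln n_0-C\rho$.*

*Proof.* Use (e) if $n_0$ is small, and discard particles if it is large. At a cost $O(\rho)$ in time and position, we may then assume that $\tau\ge L^2$ and
$$(2+3\lambda)\rho\le\ln n_0\le L-(2+3\lambda)\rho .$$
Take $\lambda\ell=L-4\rho$. Choose the starting coordinate by $n_0e^{\lambda(Y_0-\ell)}=e^{2\rho}$, so that $Y_0\in[3\rho,\ell-3\rho]$. Discard all particles that leave $I$. For the free process, let $W(t)=\sum_ie^{\lambda(Y_i-\ell)}$, and let $G$ be the part of $W(\tau)$ that comes from $Y\ge\ell-2\rho$.

*First moment.* Consider the strip that is initially $(2\rho,\ell-2\rho)$ and moves at speed $c_{\ell-4\rho}$. Since $\tau\le L^3/\rho$, it stays inside $[\rho,\ell-\rho]$. Its sine function is nonpositive at the exit points. So its martingale shows that the particles remaining in it at time $\tau-L^2$ contribute at least $ce^{2\rho}/L$ to $\mathbb EW$.

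For the last stretch of time $L^2$, use the many-to-one formula and KMT with tolerance $\rho/4$. From any point of $[\rho,\ell-\rho]$, the walk stays in $I$ and ends above $\ell-2\rho$ with probability at least $L^{-C}$, as Brownian motion does. Thus $\mathbb EG\ge L^{-C}e^{2\rho}$.

*Second moment.* For one ancestor, splitting pairs at their branching time and using Eq. (13) gives
$$\mathbb EW(t)^2\le\mathbb EW(t)+2(C\ell)^2\int_0^t\mathbb E\sum_ie^{2\lambda(Y_i-\ell)}dt'\le L^Ce^{\lambda(Y_0-\ell)} .$$
For $n_0$ independent ancestors, it follows that $\mathrm{Var}\,G\le L^Ce^{2\rho}$ and $\mathbb EW^2\le L^Ce^{4\rho}$. Hence $G\ge\frac12\mathbb EG$ w.h.p.

*Removals.* The strip holds at most $e^{\lambda\ell}W$ particles, so each is removed at a rate of at most $e^{-4\rho}W$. By Eq. (13), the expected part of $G$ carried by dead particles is at most
$$C\ell e^{-4\rho}\int_0^\tau\mathbb EW^2dt\le L^C .$$
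So w.h.p. a living particle contributes to $G$. Its position is at least $c_\ell\tau+\ell-2\rho-Y_0$, which gives the claim. ∎

### 2.5 Proof of the Theorem

Define
$$R_n=\mathbf 1\{\Delta_n>s\}-P_\infty(s)-Q(s)\big(\Theta_{n+1}-\Theta_n-1/v\big).$$
We have $|R_n|\le C(1+\Delta_n+\Delta_{n+1})$. By (d), its conditional second moment is bounded, both for finite $N$ and for the free process. An event of probability $p$ determined before $T_n$, or by a coupling of the two processes, therefore changes $\mathbb ER_n$ by at most $C\sqrt p$. Take $\varepsilon<1/4$.

**Step 1: most levels are good.** Let $S_k$ be the first time at which $\zeta\ge k$. Then $S_k\le T_k$. Since the upward jumps of $\zeta$ are bounded, $\zeta(S_k)\le k+C$. Call $k$ *bad* if at time $S_k$ all particles lie to the left of $a=k-L^{3/2}$. In that case
$$\Phi:=\sum_x\eta_xe^{-\lambda|x-a|}\ge e^{\lambda L^{3/2}}\quad\text{at time }S_k .$$

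Fix an integer $t$ and condition on the past up to $t$. The process $e^{-Ct'}\Phi(t')$ is a supermartingale, and $\mathbb E\Phi(t+1)\le CN$ by (b). So the event that $k$ is bad and $S_k\in(t+1,t+2]$ has probability at most $CNe^{-\lambda L^{3/2}}$.

Let $\bar\zeta$ be the supremum of $\zeta$ up to time $t$. The same event is impossible for $k\le\bar\zeta$. For $k>\bar\zeta$ it has probability at most $Ce^{-\lambda(k-\bar\zeta)}$, by (c). The sum over $k$ of the smaller of the two bounds is at most $C/N$.

By (d), $T_j\le Cj$ outside probability $e^{-cj}$. Summing over $t\le Cj$ gives
$$\limsup_{j\to\infty}\frac1j\sum_{k\le j}\mathrm{Prob}(k\text{ is bad})\le C/N.\tag{14}$$

**Step 2: a regular configuration.** Put $m_0=L^{2-\varepsilon}$ and $n=k+\lfloor2vL^2+m_0\rfloor$. Condition on the past up to $S_k$, with $k$ good. We claim that w.h.p., at time $S_k+1+2L^2$, site $n$ has not yet been reached and
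$$m:=n-X_{\max}\in[m_0/2,2m_0],\qquad\sum_ie^{\lambda(X_i-X_{\max})}\le e^{C\rho}.\tag{15}$$

Let $\zeta_1=\zeta(S_k+1)$. The rightmost particle dominates a symmetric random walk. With (c), this gives $k-2L^{3/2}\le\zeta_1\le k+C\rho$ w.h.p.

By (b) and Markov's inequality, w.h.p. the sites to the left of $k-3L^{3/2}$ carry less than half of $e^{\lambda\zeta_1}$. Likewise, w.h.p. each of the $O(L^{3/2})$ remaining occupied sites holds at most $Ne^\rho$ particles. So some site $x$ has $n_0\le Ne^\rho$ particles with $x+\lambda^{-1}\ln n_0\ge\zeta_1-C\rho$.

Lemma 4 with $\tau=2L^2$ now gives $X_{\max}\ge\zeta_1+2vL^2-C\rho$ at the final time. By (c), $\zeta$ stays below $\zeta_1+2vL^2+\rho$ until then. This proves the claim.

**Step 3: the tip evolves freely.** Restart the clock from a configuration that satisfies Eq. (15). By (c) and (e), the free times $T_n,T_{n+1},T_{n+2}$ lie w.h.p. in
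$$J=[m/v-C\rho,\ m/v+C\rho].$$
We show that w.h.p. they equal the true times.

Measure $\xi=X-vt$ from the initial position of the rightmost particle. A lineage that first reaches one of the three sites at a time in $J$ has $|\xi|\le C\rho$ at that moment. By the many-to-one formula and Eq. (15), the expected number of such lineages that are dead is at most $e^{C\rho}p$. Here $p$ is the largest probability, over the starting points, that the distinguished lineage arrives during $J$ and is dead.

Put $B=L/(20\lambda)$. Up to the end of $J$, the distinguished walk moves a distance $B$ from its start with probability at most $C\exp(-cL^{\varepsilon})$. If it does not, and it arrives during $J$, then it stays in $[-3B,3B]$.

A free particle at $\xi'$ has on average at most $e^{\lambda(\xi'-\xi)}$ descendants at $\xi$ at any later time. So the expected number of other particles on the site of the walk is at most $e^{C\rho+3\lambda B}$ from other ancestors, plus $Cme^{6\lambda B}$ from its own relatives. Integrating the removal rate gives
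$$p\le Ce^{-cL^\varepsilon}+Cm^2e^{C\rho}N^{-0.7}.$$
Thus w.h.p. the three record-setting lineages are alive, and the true and free times coincide.

**Step 4: the linear relation.** It remains to find $\mathbb ER_n$ for the free process started from Eq. (15). Write $u_i,h_i,w_i,d_i,\psi_i$ for the values at $x=n-X_i$, and put $\Pi_i=\prod_{l\ne i}(1-u_l)$.

The time $\Theta_n$ is the minimum of independent times, one for each initial particle. So Eq. (6) gives
$$\mathrm{Prob}(\Delta_n>s)=\int\sum_iw_i\Pi_i\,dt,\qquad 1=\int\sum_ih_i\Pi_i\,dt,$$
$$\mathbb E(\Theta_{n+1}-\Theta_n-1/v)=\int\Big[\prod_i(1-u_i-d_i)-\prod_i(1-u_i)\Big]dt .$$
W.h.p. $\Theta_n$ and $\Theta_{n+1}-1/v$ lie in $J$, after enlarging its constant. By (d), their second moments are $O(m^2)$. All three integrals may therefore be restricted to $J$, with an error smaller than every power of $L$.

On $J$, Eq. (15) gives $\sum_ie^{-\lambda y_i}\le e^{C\rho}$. With $\Sigma=\sum_iu_i$, Lemma 3 then yields
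$$\sum_i|d_i|\le Cm^{-1+\varepsilon}(\Sigma+1),\qquad\sum_i|\psi_i|\le Cm^{-2+\varepsilon}(\Sigma+1).$$
By Taylor's formula, the square bracket above equals $-\sum_id_i\Pi_i$ up to an error of at most
$$C\Big(\sum_i|d_i|\Big)^2e^{-\Sigma/2}\le Cm^{-2+2\varepsilon}.$$
Since $\Pi_i\le e^{1-\Sigma}$, we conclude that
$$\mathbb ER_n=\int_J\sum_i\psi_i\Pi_i\,dt+O(\rho m^{-2+2\varepsilon})=O(\rho m^{-2+2\varepsilon})=O(L^{-4+7\varepsilon}).$$

**Step 5: averaging.** For the true system, Steps 2–4 give
$$|\mathbb ER_n|\le CL^{-4+7\varepsilon}+C\,\mathrm{Prob}(k\text{ is bad})^{1/2},$$
uniformly in $s$. Average over $n<j$, using Eq. (14) and Jensen's inequality. The differences $\Theta_{n+1}-\Theta_n$ telescope. Since $T_j\le\Theta_j\le T_{j+1}$, their mean tends to $1/v_N$ uniformly in $s$. Renaming $\varepsilon$ gives Eq. (4). ∎

**Successive halts.** The proof also determines correlations between halts. Fix $r$ and $0=s_0\le s_1\le\dots\le s_r$. Replace the event $\{\Delta_n>s\}$ and the time $\Theta_n$ by
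$$E_n=\{T_{n+i}-T_n>s_i\ \text{ for }1\le i\le r\},\qquad\Theta_n=\min_{0\le i\le r}(T_{n+i}+s_r-s_i).$$
Define $u$, $h$ and $w$ by the same probabilities as in Sec. 2.1. Then $U_{x+r}\le u_x\le U_x$, and $w$ has boundary data $\mathrm{Prob}(E_0)\delta_{s_r}$. Every step goes through, with $n+2$ replaced by $n+r+1$ and with constants that depend on $r$. So Eq. (4) holds for the frequency of $E_n$, with $P_\infty=\Lambda_1[w]/(\lambda vA)$ and with $Q$ given by Eq. (3).

### 2.6 The front speed, and proof of the Corollary

We close this section by checking the Brunet–Derrida formula for the present model, in the form
$$v_N=v-\chi/L^2+O(L^{-3}\ln^4L).\tag{16}$$
This is the analogue of the results of Refs. [12,13]. It is included only to make Eq. (5) unconditional.

For the lower bound, apply Lemma 4 with $n_0=1$ and $\tau=L^3/\rho$. Put $m=\lfloor(v-\chi/L^2)\tau-C\rho\rfloor$. Then $T_m\le\tau$ w.h.p., and (d) gives $\mathbb ET_m\le\tau+1$. By (a), $v_N\ge m/(\tau+1)$, as required.

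For the upper bound, take $\lambda\ell=L+2\rho$ and $\tau=L^4$, and condition on the past up to a time $t$. By (c), w.h.p. all particles are to the left of $\zeta(t)+C\rho$ at time $t+1$. Place the lower edge of the moving strip $I$ there.

By (b), the expected number of entries into $I$ from below during $[t+1,t+\tau]$ is at most $4DN\tau$. By Eq. (13), each entry produces on average at most $C\ell e^{-\lambda\ell}$ descendants that cross $I$ without first leaving it. So w.h.p. no particle crosses.

Applying (b) to the sites below the upper edge now gives $\zeta(t+\tau)\le\zeta(t)+c_\ell\tau+CL$ w.h.p. By (c) on the exceptional event, the same bound holds in mean. Hence
$$\limsup_{t\to\infty}\mathbb E\zeta(t)/t\le c_\ell+CL^{-3}.$$
After each $T_n$, the rightmost particle dominates a symmetric walk started at $n$. So $\liminf\mathbb E\zeta(t)/t\ge v_N$, and Eq. (16) follows.

Equations (4) and (16) give Eq. (5). For the sum rules, note that $\int_0^\infty P_{N,j}\,ds=\mathbb ET_j/j\to1/v_N$. Integrate Eq. (4) over $s\le\rho$, and use the exponential tails for $s>\rho$. This gives
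$$\frac1{v_N}=\int_0^\infty P_\infty\,ds+\Big(\frac1{v_N}-\frac1v\Big)\int_0^\infty Q\,ds+O(\rho L^{-4+\varepsilon}).$$
Since $1/v_N-1/v$ is of exact order $L^{-2}$, letting $N\to\infty$ yields both identities. ∎

## 3. Outlook and Remaining Problems

The halt-and-go motion of the foremost occupied site can be predicted without a fitting parameter, including its leading dependence on $N$. The particle numbers at the tip are of order one and fluctuate strongly, but they never have to be expanded. The deterministic equation accounts for them exactly in the free process, and the small parameter is the inverse of the time for which the tip evolves freely.

Equation (4) is more accurate than Eq. (5). Any term in the speed that is larger than $L^{-4+\varepsilon}$ passes to the halting distribution with the same shape $Q(s)$. This includes the $L^{-3}\ln L$ term of Ref. [11]. It also suggests a direct test: for different large $N$, the curves $(P_{N,j}-P_\infty)/(1/v_N-1/v)$ at large $j$ must collapse onto the single curve $Q$.

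Several questions remain. The result is asymptotic, and we have evaluated neither its constants nor the functions $P_\infty$ and $Q$ numerically. We therefore make no claim about its accuracy at the values $N=10^2$–$10^5$ simulated in Refs. [8,9]. A formula for $v_N$ itself at such values is still lacking. Finally, we expect the next term in Eq. (4) to involve the fifth moment of the leading edge. Whether its coefficient is also a function of the speed alone is open.

## References

1. W. van Saarloos, Phys. Rep. **386**, 29 (2003).
2. M. Bramson, Mem. Am. Math. Soc. **44**, No. 285 (1983).
3. U. Ebert and W. van Saarloos, Physica D **146**, 1 (2000).
4. C. Besse, G. Faye, J.-M. Roquejoffre and M. Zhang, arXiv:2206.04358.
5. J. Nolen, J.-M. Roquejoffre and L. Ryzhik, arXiv:1607.08802.
6. J. Berestycki, É. Brunet and B. Derrida, arXiv:1802.03262; C. Graham, arXiv:1712.02472.
7. H. P. Breuer, W. Huber and F. Petruccione, Physica D **73**, 259 (1994).
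8. D. Panja and W. van Saarloos, Phys. Rev. E **66**, 036206 (2002).
9. D. Panja, *Surprising Aspects of Fluctuating "Pulled" Fronts*, arXiv:cond-mat/0209510.
10. É. Brunet and B. Derrida, Phys. Rev. E **56**, 2597 (1997).
11. É. Brunet, B. Derrida, A. H. Mueller and S. Munier, Phys. Rev. E **73**, 056126 (2006).
12. J. Bérard and J.-B. Gouéré, Commun. Math. Phys. **298**, 323 (2010).
13. C. Mueller, L. Mytnik and J. Quastel, Invent. Math. **184**, 405 (2011).
14. É. Brunet and B. Derrida, arXiv:0905.0613 and arXiv:1011.4864.
15. V. V. Petrov, *Sums of Independent Random Variables* (Springer, 1975).
16. J. Komlós, P. Major and G. Tusnády, Z. Wahrsch. Verw. Gebiete **32**, 111 (1975); **34**, 33 (1976).
17. H. P. McKean, Commun. Pure Appl. Math. **28**, 323 (1975).
18. S. R. Athreya and J. M. Swart, Probab. Theory Relat. Fields **131**, 376 (2005).
19. T. M. Liggett, Ann. Probab. **13**, 1279 (1985).
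20. S. C. Harris and M. I. Roberts, Ann. Inst. H. Poincaré Probab. Statist. **53**, 226 (2017).
21. J. Berestycki, N. Berestycki and J. Schweinsberg, Ann. Probab. **41**, 527 (2013).
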